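# Turaev's cobracket of a cable computes the self-intersection number of a virtual string

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev's cobracket $\nu$ vanishes on some virtual strings with arbitrarily large minimal self-intersection number. Cahn therefore introduced a finer operation $\mu$ and conjectured that it computes this number. Chernov, Freund and Sadykov proved such a formula. We show that $\nu$ itself computes the number, for every string, once it is applied to cables. For $p\ge4$ no terms cancel in the cobracket of the $p$-cable, and this cobracket is a complete invariant. The cobracket of the $3$-cable detects the trivial string, and $3$ is optimal. On a fixed surface, closed or with boundary, no terms cancel for any $p\ge2$. This settles the case of squares left open by Chas and Krongold.

## 1. Introduction

Let $x$ be a generic oriented closed curve on an oriented surface. Write $\langle x\rangle$ for its free homotopy class, and $[x]$ for the homotopy class of its underlying virtual string [T2]. We call $[x]$ a *string*, and denote the trivial string by $O$.

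A double point $e$ splits $x$ into two loops $x_e^1,x_e^2$, ordered so that their initial tangent vectors form a positive basis. Put $u\wedge v=u\otimes v-v\otimes u$. Turaev's cobrackets [T1, T2] are
$$\delta\langle x\rangle=\sum_e\langle x_e^1\rangle\wedge\langle x_e^2\rangle,\qquad \nu[x]=\sum_e[x_e^1]\wedge[x_e^2],$$
where the contractible class and $O$ are set equal to zero.

Let $t(\cdot)$ be the sum of the absolute values of the coefficients of a linear combination. Let $m(\cdot)$ be the minimal number of double points of a string or of a free homotopy class. The *$p$-cable* of $\alpha=[x]$ is $\alpha^p=[x^p]$; see [G].

A noncontractible class is *primitive* if it is not a proper power. It has *exponent* $n$ if it is the $n$th power of a primitive class. The exponent of a nontrivial string is that of its representative of minimal genus, which is essentially unique (§2).

### Previous results

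Cahn [C2] defined an operation $\mu$ through which $\nu$ factors. Each term of $\mu(\alpha)$ retains the whole string, with one marked and signed crossing. She proved
$$m(\alpha)\ge \tfrac12t(\mu(\alpha))+n-1 \tag{1}$$
and conjectured equality. (Her definition of $n$ is equivalent to ours; see §8.) Her main theorem gives equality when $\alpha$ has a diagram whose based matrix is primitive and has no self-complementary element. She also showed that $\nu$ cannot replace $\mu$ in such a formula. Chernov, Freund and Sadykov [CFS] then proved equality for all strings, for a variant of $\mu$ whose terms are wedges of circles.

On a fixed surface, the formula for $\mu$ is due to Cahn [C1], and Chas [Ch] showed that it fails for $\delta$. For surfaces with nonempty boundary, Chas and Krongold [CKr] proved two results about powers:

- $\delta\langle x^3\rangle=0$ only if $\langle x\rangle$ is a power of a simple class.
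- $t(\delta\langle x^p\rangle)=2p^2m\langle x\rangle$ for primitive $\langle x\rangle$ and $p\ge4$.

They tested the first statement for squares by computer and left that case open. See [CKa] for a recent account.

### New results

**Theorem A.** *Let $\alpha$ be a nontrivial string of exponent $n$. There is an integer $\tau(\alpha)\ge0$ such that, whenever $np\ge4$,*
$$t(\nu(\alpha^p))=2p^2\,(m(\alpha)-n+1)-2p\,\tau(\alpha).$$
*In particular, every nontrivial string satisfies*
$$m(\alpha)=\frac{t(\nu(\alpha^5))}{10}-\frac{t(\nu(\alpha^4))}{8}+n-1 .$$

The correction $\tau$ comes only from the convention $O=0$; no terms cancel. Theorem A implies equality in (1), and hence Cahn's main theorem (§8).

**Theorem B.**

1. *For each $p\ge4$, if $\nu(\alpha^p)=\nu(\beta^p)$ then $\alpha=\beta$.*
2. *$\nu(\alpha^3)=0$ if and only if $\alpha=O$.*
3. *There are infinitely many strings with $\nu(\alpha)=\nu(\alpha^2)=0$.*

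By contrast, cabling adds no information to Turaev's $u$-polynomial or to the based matrix [G].

**Theorem C.** *Let $\langle x\rangle$ be a noncontractible class of exponent $n$ on a compact oriented surface, with or without boundary. Whenever $np\ge2$,*
$$t(\delta\langle x^p\rangle)=2p^2\,(m\langle x\rangle-n+1).$$
*In particular, $\delta\langle x^2\rangle=0$ if and only if $\langle x\rangle$ is a power of a simple class.*

The range in Theorem C is optimal by [Ch]. We do not know whether the count in Theorem A holds when $np=3$.

The idea of taking powers is due to Chas and Krongold, and the use of minimal genus representatives follows [C2, CFS]. The new difficulty is that $\nu$ forgets how the two loops lie relative to each other and to the original curve. Two terms could therefore cancel through homeomorphisms that do not preserve that curve. We exclude this by showing that a loop which runs more than twice around a geodesic essentially determines the geodesic (Proposition 6).

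## 2. Quoted facts

A curve *fills* a closed connected oriented surface if it cannot be homotoped off any essential simple closed curve. We use the following results.

**(S1)** Any representative of a string can be made filling by homotopies and genus-reducing destabilizations. Two filling representatives of a string differ by an orientation-preserving homeomorphism and a homotopy. This is due to Ilyutko, Manturov and Nikonov [IMN]; see [C2, §11] and [CFS, Lemma 2.1].

**(S2)** If $x$ is filling, then $m[x]=m\langle x\rangle$. See [C2, §11] and [F, Theorem 1.1].

**(S3)** If a primitive closed geodesic $\gamma$ on an oriented hyperbolic surface has $s$ crossings, then $m\langle\gamma^n\rangle=n^2s+n-1$. Crossings are counted as pairs of branches. See [HS] and the proof of [C2, Proposition 5.1].

**(FW)** A word of length at least $P+Q$ with periods $P$ and $Q$ has period $\gcd(P,Q)$ [FW].

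The *genus* of a string is that of its filling representative. No curve fills a torus, so a string is nontrivial exactly when its genus is at least $2$. By (S1), a curve on a closed surface $F$ fills $F$ exactly when its string has the same genus as $F$.

## 3. Loops of a geodesic

Let $F=\mathbb H/\pi$ be a complete oriented hyperbolic surface of finite type, without cusps but possibly with funnels. Each $g\in\pi\setminus\{1\}$ has a translation length $\ell(g)$ and an axis $A_g$, oriented from $g^-$ to $g^+$. Axes with a common endpoint coincide as sets. The translates of an axis form a locally finite family.

Let $L_g$ and $R_g$ be the open arcs of the circle at infinity to the left and right of $A_g$. **Each arc is ordered from $g^-$ to $g^+$.** On either arc, $g$ is increasing and $g\xi>\xi$. Write
$$g\prec h\quad\text{if}\quad\overline{L_g}\subset L_h,\quad\text{or equivalently}\quad \overline{R_h}\subset R_g.$$
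Both inclusions then respect the orders. Reversing the orientation of $\mathbb H$ exchanges left and right, and we use the mirror images of statements freely.

**Definition.** An element $c\in\pi$ is a *loop* of $g$ if $cA_g$ crosses $A_g$ and the point $o=A_g\cap c^{-1}A_g$ precedes $co$ on $A_g$. We call $o$ its *base point*. Its *hand* is *left* if $cA_g$ crosses $A_g$ from right to left, and *right* otherwise. Its *level* is $\lfloor d(o,co)/\ell(g)\rfloor$. A loop of level $0$ is a *half*.

Thus $[o,co]$ projects to a closed curve that follows the geodesic of $g$ and has one corner. The hand is the direction in which it turns at that corner.

**Lemma 1.**

(a) *$c$ is a left loop of $g$ if and only if $c\prec g$ and $cg^-<g^+$ in $R_c$. It is a right loop if and only if $g\prec c$ and $cg^-<g^+$ in $L_c$.*

(b) *If $c$ is a left loop of $g$ and $c\prec h\prec g$, then $c$ is a left loop of $h$.*

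(c) *Let $c$ be a loop of $g$ of level $k$. Then $g^jc$ is a loop of $g$ exactly when $j\ge-k$. It then has level $k+j$ and the same hand as $c$. If $k=0$, then $gc^{-1}$ is a half of the opposite hand.*

(d) *Let $a$ be a left loop of $g$ and put $w=ga$. Then $a\prec w\prec g$ and $gag^{-1}\prec w$. Moreover, $g$ is a right half of $w$.*

*Proof.* (a) Suppose $cA_g$ crosses $A_g$. A geodesic that crosses $A_c$ is disjoint from its image under $c$. So $g^-$ and $g^+$ lie in the same arc, $L_c$ or $R_c$.

Orthogonal projection to $A_c$ commutes with $c$, preserves the order of that arc, and is strictly monotone on $A_g$. Hence $o$ precedes $co$ exactly when $g^-<g^+$ in the arc. In that case crossing is equivalent to $g^-<cg^-<g^+<cg^+$. Finally, $cg^-\in R_g$ exactly when the arc is $R_c$. This proves both directions.

(b) In $R_c$ we have $ch^-<cg^-<g^+<h^+$.

(c) The ratio $d(o,co)/\ell(g)$ is not an integer, since $\pi$ acts freely and $c\notin\langle g\rangle$. Replacing $c$ by $g^jc$ changes neither $o$ nor the direction of crossing, and moves $co$ by $j\ell(g)$ along $A_g$. The element $gc^{-1}$ carries $co$ to $go$, and $gc^{-1}A_g$ crosses $A_g$ in the direction in which $A_g$ crosses $cA_g$.

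(d) By (c) and (a), $w\prec g$ and $wg^-<g^+$ in $R_w$. Let $\xi$ be $a^-$ or $a^+$. Then $\xi\in L_g$, and $w\xi=g\xi>\xi$ in $L_g$. In particular $\xi\ne w^\pm$.

Suppose $\xi\in R_w$. The set $R_w\cap L_g$ consists of the intervals $(w^-,g^-)$ and $(g^+,w^+)$ of $R_w$. On each of them the orders of $R_w$ and $L_g$ are opposite. Since $w\xi>\xi$ in both orders, $\xi$ lies in the first interval and $w\xi$ in the second. But $\xi<g^-$ in $R_w$ implies $w\xi<wg^-<g^+$, a contradiction.

Hence $a^\pm\in L_w$, so $a\prec w$. Conjugating by $w$ gives $gag^{-1}\prec w$. Now $gw^-<ga^-<w^+$ in $L_g$, so $g$ is a right loop of $w$. By (b), $a$ is a loop of $w$, so its inverse $w^{-1}g$ is not. By (c), $g$ has level $0$. ∎

Let $\gamma$ be primitive, with $s$ crossings. Each crossing $e$ gives a left half $a_e$ and a right half $b_e=\gamma a_e^{-1}$. Up to conjugation by powers of $\gamma$, these are all the halves. We have
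$$\delta\langle\gamma^N\rangle=N\sum_e\sum_{k=0}^{N-1}\langle\gamma^kb_e\rangle\wedge\langle\gamma^{N-1-k}a_e\rangle, \tag{2}$$
$$\nu[\gamma^N]=N\sum_e\sum_{k=0}^{N-1}[\gamma^kb_e]\wedge[\gamma^{N-1-k}a_e]. \tag{3}$$

To see this (compare [CKr]), make the geodesic generic by a small perturbation. Take $N$ parallel copies and join them into one curve by passing one strand across the other $N-1$. Over each $e$ there are $N^2$ crossings, and each $k$ occurs $N$ times. The $N-1$ remaining crossings contribute $\pm\sum_{j=1}^{N-1}\langle\gamma^j\rangle\wedge\langle\gamma^{N-j}\rangle=0$, and likewise for $\nu$. The same computation applies to any generic curve, with $b_e,a_e$ its two loops at $e$.

In (2) and (3), the positive terms have the form (right loop) $\otimes$ (left loop). The negative terms have the form (left loop) $\otimes$ (right loop).

We will use one observation twice. A nontrivial subgroup $H\le\pi$ generated by three elements is not cocompact, because a closed orientable hyperbolic surface has first Betti number at least $4$. So $\mathbb H/H$ has finite type, no cusps, and at least one funnel. Therefore:

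**(H)** *The limit set of $H$ is nowhere dense, and $\mathbb H/H$ can be cut into a disc along finitely many disjoint properly embedded geodesics.*

## 4. Proof of Theorem C

**Proposition 2.** *A loop of $g$ of positive level is not conjugate in $\pi$ to any loop of $g$ of the opposite hand.*

*Proof.* Let $w$ be a left loop of positive level. Suppose $w=hw'h^{-1}$, where $w'$ is a right loop of $g$. Then $w$ is a right loop of $hgh^{-1}$. By Lemma 1(d), $g$ is a right loop of $w$.

If $c$ is a right loop of $f$, then $\overline{L_f}\subset L_c$, and $L_f$ contains the fundamental domain $(f^-,cf^-]$ for the action of $c$ on $L_c$. Thus $L_c=\bigcup_jc^jL_f$. Applying this twice gives
$$L_g=\bigcup_{i,j\in\mathbb Z}g^iw^jh\,L_g,$$
and every arc on the right is a proper subarc of $L_g$.

Let $H=\langle g,w,h\rangle$. By (H), there is a point $\xi\in L_g$ outside the limit set of $H$. Iterating the last identity gives $u_1,u_2,\ldots\in H$ with
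$$L_g\supsetneq u_1L_g\supsetneq u_2L_g\supsetneq\cdots,\qquad \xi\in u_iL_g\ \text{ for all } i.$$
The endpoints of these arcs lie in the limit set, so all the arcs contain a fixed neighbourhood of $\xi$. Hence the distinct geodesics $u_iA_g$ converge to a geodesic. This contradicts local finiteness. ∎

*Proof of Theorem C.* On an annulus or a torus, every noncontractible class is a power of a simple class, and both sides vanish.

Otherwise, give the interior of the surface a metric as in §3. Write $\langle x\rangle=\langle\gamma^n\rangle$ with $\gamma$ primitive, and put $N=np\ge2$. No factor in (2) is contractible. In each term at least one factor has positive level, so by Proposition 2 no positive term equals a negative term. Thus $t(\delta\langle x^p\rangle)=2N^2s$, and (S3) gives the formula. This number is zero exactly when $\gamma$ is a simple geodesic. ∎

## 5. Lengths of loops

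Let $H\le\pi$ preserve a locally finite family of disjoint geodesics in $\mathbb H$. Let $T$ be the dual tree, with edges of length $1$. For $g\in H$, let $|g|$ be its translation length on $T$. Let $\operatorname{Min}(g)$ be the subtree of points that $g$ moves by exactly $|g|$.

**Lemma 3.** *Let $c,g\in H$, with $c$ a loop of $g$.*

(a) *If $c$ is a half, then $|c|+|gc^{-1}|\le|g|$.*

(b) *$|gc|=|g|+|c|$.*

(c) *If $|c|,|g|>0$, then the axes of $c$ and $g$ in $T$ share $|c|$ consecutive edges, with the same orientation.*

*Proof.* Define an equivariant map $\rho:\mathbb H\to T$ by sending each geodesic of the family to the midpoint of its edge, and each complementary region to its vertex. Distinct geodesics cross at most once. So $\rho$ maps every geodesic of $\mathbb H$ monotonically into a geodesic of $T$.

For $v\in\rho(A_g)$ this gives $d(v,g^jv)=j\,d(v,gv)$ for all $j\ge1$. Hence $\rho(A_g)\subset\operatorname{Min}(g)$.

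Let $o$ be the base point of $c$, and put $v=\rho(o)$. If $c$ is a half, then $|g|=d(v,cv)+d(cv,gv)$, which gives (a).

In general, let $u$ be the point of $\operatorname{Min}(c)$ nearest to $v$. Then
$$[u,cu]\subset[v,cv]\subset\operatorname{Min}(g),$$
with consistent orientations. This proves (c), since the two axes are subcomplexes. It also gives
$$|gc|\le d(u,cu)+d(cu,gcu)=|c|+|g|.$$
Conversely, $g$ is a half of $gc$ by Lemma 1(d). So (a) gives $|g|+|gcg^{-1}|\le|gc|$. ∎

From now on $F$ is closed. Let $\Gamma$ be the group of automorphisms of $\pi$ induced by lifts of orientation-preserving homeomorphisms of $F$. Such a lift extends to an orientation-preserving homeomorphism of the circle at infinity. By Lemma 1(a) and (c), $\Gamma$ preserves loops, hands and levels. By (S1),
$$\text{if $g$ fills $F$ and $[h]=[g]$ for some $h\in\pi$, then $h\in\Gamma g$.} \tag{4}$$

For the tree dual to the lifts of a simple closed geodesic $\sigma$, the length $|g|$ is the geometric intersection number $i(g,\sigma)$. Fix finitely many simple closed geodesics $\sigma_j$ that cut $F$ into discs. Put
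$$\|g\|=\sum_j i(g,\sigma_j),\qquad \lambda(g)=\min_{\psi\in\Gamma}\|\psi g\|.$$
These are positive integers for $g\ne1$, and $\lambda$ is $\Gamma$-invariant.

Let $a$ be a half of $g$. For all $\psi\in\Gamma$ and $k\ge0$, Lemma 3 gives
$$0<\|\psi a\|<\|\psi g\|,\qquad \|\psi(g^ka)\|=k\|\psi g\|+\|\psi a\|. \tag{5}$$
Taking minima, we find that every loop $w$ of $g$ of level $k$ satisfies
$$k\,\lambda(g)<\lambda(w)<(k+1)\,\lambda(g). \tag{6}$$

**Lemma 4.** *Let $\gamma$ fill $F$, and let $w$ be a loop of $\gamma$ of level $k\ge1$. Then $w$ fills $F$, so $[w]\ne O$. If $w'$ is a loop of $\gamma$ with $[w']=[w]$, then $w'\in\Gamma w$ and $w'$ has level $k$.*

*Proof.* By Lemma 3(b), $i(w,\sigma)\ge i(\gamma,\sigma)>0$ for every simple closed geodesic $\sigma$. The rest follows from (4) and (6). ∎

## 6. Recovering a geodesic from a long loop

We need a version of the Fine–Wilf theorem for cyclic words.

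**Lemma 5.** *Let $w,g,h$ be nontrivial elements of a free group, with translation lengths $M,P,Q$ on a Cayley tree. Assume that $g$ and $h$ are not proper powers and that $P\le Q<M/2$. Assume that the axes of $g$ and $h$ each share $M$ consecutive edges with the axis of $w$, with the same orientation. Then, after conjugating $h$ by a power of $w$, one of the following holds:*

(i) *$h=g$;*

(ii) *$P<Q$, and for some $j\ge1$ we have $w=g^jh$ and $M=jP+Q$.*

*Proof.* Number the vertices of the axis of $w$ as $x_i$, so that $wx_i=x_{i+M}$ and $[x_0,x_M]$ lies on the axis of $g$. After conjugating $h$, the segment $[x_r,x_{r+M}]$ lies on its axis for some $|r|\le M/2$.

The equations $w=hg^j$ and $w=g^j(w^{-1}hw)$ are equivalent. So the lemma is unchanged if we invert all three elements, and we may assume $0\le r\le M/2$.

If $P=Q$, then $gx_r=x_{r+P}=hx_r$, so $g=h$. Assume $P<Q$ and put
$$D=Q-P,\qquad E=M-P-Q,\qquad\text{so that } 0<D<E.$$
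Let $W(i)$ be the label of the oriented edge $[x_i,x_{i+1}]$. Let $G$ be the sequence of labels along the axis of $g$, indexed so that $G=W$ on $[0,M)$. The least period of $G$ is $P$.

The sequence $W$ is $M$-periodic, and $W(i)=W(i+Q)$ for $r\le i<r+M-Q$. Using this first for $i<M-Q$, and then for $i=M-Q+u$, we get
$$G(i)=G(i+D)\quad\text{for } r\le i<P+E, \tag{7}$$
$$G(u)=G(u+E)\quad\text{for } 0\le u<\min(r,Q). \tag{8}$$

*Case 1: $r\le E$.* The word $W|_{[r,M)}$ has length at least $P+Q$ and has periods $P$ and $Q$. By (FW), it has period $\gcd(P,Q)<Q$. Then $h$ is a proper power, a contradiction.

*Case 2: $E<r<P$.* By (7), $G$ has period $D$ on $I_1=[r,P+E+D)$. By (8), it has period $E$ on $I_2=[P,P+r+E)$. Since $D<r<P$, the intersection $I_1\cap I_2=[P,P+E+D)$ has length $D+E$. By (FW), $G$ has period $f=\gcd(D,E)$ there.

The intersection contains a full period of each of the two intervals. So $f$ is a period on $I_1$, on $I_2$, and on their union $[r,r+P+E)$. Thus $G(i)=G(i+f)$ for $P$ consecutive values of $i$, and hence for all $i$. This is impossible, since $f\le E<P$.

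*Case 3: $r\ge P$.* Now (8) holds for $P$ consecutive values of $u$, so $P$ divides $E$. Write $M-Q=jP$. Since $r\le M-Q$, we have
$$hg^jx_0=hx_{M-Q}=x_M=wx_0.$$
So $w=hg^j$, which gives (ii). ∎

**Proposition 6.** *Let $\gamma,\gamma'\in\pi$ be primitive, and let $w$ be a loop of level at least $2$ of each of them.*

(a) *If the two hands agree, then $\gamma$ and $\gamma'$ are conjugate by a power of $w$.*

(b) *If the two hands are opposite, then $\lambda(\gamma)\ne\lambda(\gamma')$.*

*Proof.* Let $H=\langle w,\gamma,\gamma'\rangle$, and cut $\mathbb H/H$ into a disc as in (H). The tree dual to the lifts of the cuts is a Cayley tree of the free group $H$. We may assume $|\gamma|\le|\gamma'|$.

Write $w=\gamma^ka$, where $a$ is a half of $\gamma$. Lemma 3 gives $k|\gamma|<|w|<(k+1)|\gamma|$, and similarly $|w|>2|\gamma'|$. By Lemma 3(c), we can apply Lemma 5 to $w,\gamma,\gamma'$. Conjugating $\gamma'$ by a power of $w$ does not change the hand of $w$.

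In case (i), $\gamma'=\gamma$ and the hands agree.

In case (ii), $\gamma'=\gamma^{k-j}a$ and $j|\gamma|=|w|-|\gamma'|<k|\gamma|$. So $\gamma'$ is a loop of $\gamma$ of positive level, and $\lambda(\gamma')>\lambda(\gamma)$ by (6). Suppose, say, that $a$ is left. Applying Lemma 1(d) $j$ times gives $\gamma'\prec w$. By Lemma 1(a), $w$ is then a right loop of $\gamma'$. So in case (ii) the hands are opposite. ∎

*Proof of Theorem A.* Write $\alpha=[\gamma^n]$, with $\gamma$ primitive and filling. Put $N=np\ge4$.

Suppose a positive term of (3) equals a negative term. The levels of the two factors of a term add up to $N-1\ge3$. So $[w]=[w']$ for two loops $w,w'$ of $\gamma$ of opposite hands, where $w$ has level at least $2$.

By Lemma 4, $w'$ has the same level as $w$, and $w=\psi w'$ for some $\psi\in\Gamma$. Thus $w$ is a loop of level at least $2$ of both $\gamma$ and $\psi\gamma$, with opposite hands. Since $\lambda(\psi\gamma)=\lambda(\gamma)$, this contradicts Proposition 6(b). So no terms cancel.

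By Lemma 4, only halves can give the trivial string. Let $\tau_0$ be the number of trivial strings in the list of the $2s$ halves $[a_e],[b_e]$. Each of them removes one summand from (3), and different ones remove different summands. Hence
$$t(\nu(\alpha^p))=2N(Ns-\tau_0)=2p^2n^2s-2pn\tau_0.$$
By (S2) and (S3), $n^2s=m(\alpha)-n+1$. Put $\tau(\alpha)=n\tau_0$. ∎

A filling geodesic is not simple, so $s\ge1$. The proof therefore shows that $\nu[\gamma^N]\ne0$ for $N\ge4$: all terms of (3) with $1\le k\le N-2$ survive.

*Proof of Theorem B(1).* Since $\nu(O^p)=0$, the last remark lets us assume that $\alpha$ and $\beta$ are both nontrivial.

The genus of $\alpha$ is the largest genus of a factor occurring in $\nu(\alpha^p)$. So $\alpha$ and $\beta$ have the same genus. Write $\alpha=[\gamma^n]$ and $\beta=[\gamma'^{\,n'}]$, where $\gamma,\gamma'$ are primitive and fill the same surface $F$. Put $N=np$ and $N'=n'p$.

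Choose a crossing $e$ of $\gamma$, and let $x=\gamma^{N-2}b_e$ and $y=\gamma a_e$. The coefficient of $[x]\otimes[y]$ in $\nu(\alpha^p)$ is positive. Hence $[x]=[x']$ and $[y]=[y']$ for a right loop $x'$ and a left loop $y'$ of $\gamma'$, whose levels $k,l$ satisfy $k+l=N'-1\ge3$.

By (4) and (6), $\lambda(x')=\lambda(x)>\lambda(y)=\lambda(y')$. Then (6) gives $k\ge l$, so $k\ge2$.

After applying an element of $\Gamma$ to $\gamma',x',y'$, we may assume $x'=x$. By Proposition 6(a), $\gamma'$ is conjugate to $\gamma$. Now (6) gives $k=N-2$ and $l=1$. Thus $N'=N$ and $\alpha=\beta$. ∎

## 7. The third cable

For $N=3$, it can happen that the only nonzero terms of (3) have both factors of level $1$. Proposition 6 does not apply to them. We show instead that an extremal term survives.

Call $g\in\pi\setminus\{1\}$ *simple* if no translate of $A_g$ crosses $A_g$. Equivalently, $g$ has no loops. This includes powers of simple closed curves.

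**Lemma 7.** *Let $\gamma$ be primitive, and let $a$ minimize $\lambda(\gamma a)$ among all halves of $\gamma$. Then $a$ is simple.*

*Proof.* Suppose not. By Lemma 1(c), $a$ has a half $c$. We will find a half $c'$ of $a$ that is also a half of $\gamma$. Then (5) gives $\|\psi(\gamma c')\|<\|\psi(\gamma a)\|$ for every $\psi\in\Gamma$, contradicting minimality.

Let $o\in A_\gamma$ be the base point of $a$. Let $P_0$ parametrize $A_a$ at constant speed. Let $P_1$ parametrize the broken geodesic $\bigcup_ja^j[o,ao]$ at constant speed, with $P_1(0)=o$. Choose the speeds so that $P_i(u+1)=aP_i(u)$. Join $P_0$ to $P_1$ by the geodesic homotopy $P_\theta$, and consider the equation
$$P_\theta(v)=cP_\theta(u)\qquad\text{on the strip } 0\le v-u\le1.$$

There is no solution on the boundary of the strip, since $c$ and $a^{-1}c$ have no fixed points in $\mathbb H$. The solutions are bounded uniformly in $\theta$, since $P_\theta$ stays a bounded distance from $P_0$, while $A_a$ and $cA_a$ have no common endpoint. For $\theta=0$ there is exactly one solution, and it is transverse.

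Identify $\mathbb H$ with $\mathbb R^2$. By homotopy invariance, the map $(u,v)\mapsto P_1(v)-cP_1(u)$ has degree $\pm1$ over $0$. So there is a solution for $\theta=1$, with $u<v<u+1$. Conjugating $c$ by a power of $a$, we may assume $0\le u<1$.

If $v\le1$, put $c'=c$. If $v>1$, put $c'=c^{-1}a$, which carries $P_1(v-1)$ to $P_1(u)$. This element equals $a^{-1}(ac^{-1})a$, so it is a half of $a$ by Lemma 1(c).

In both cases $c'$ carries a point of $[o,ao]\subset A_\gamma$ to a later point of this segment. The distance between the two points is less than $\ell(\gamma)$. Since $\gamma$ is primitive, $c'$ does not preserve $A_\gamma$. So $c'$ is a half of $\gamma$. ∎

The next lemma is the classical ping-pong configuration for a pair of pants.

**Lemma 8.** *Let $a\prec c$ be simple elements. There are four pairwise disjoint closed arcs $U_a^\pm\ni a^\pm$ and $U_c^\pm\ni c^\pm$ of the circle at infinity such that*
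$$a(S^1\setminus U_a^-)\subset U_a^+,\qquad c(S^1\setminus U_c^-)\subset U_c^+.$$

*Proof.* Let $Y$ be the common perpendicular of $A_a$ and $A_c$, and let $r$ be the reflection in $Y$. Write $a=r_ar$ and $c=r_cr$, where $r_a,r_c$ are reflections in geodesics $Y_a\perp A_a$ and $Y_c\perp A_c$.

Work in the closed disc. Let $B_a,B_c$ be the closed half-planes bounded by $Y_a,Y_c$ that miss $Y$. They contain $a^+,c^+$ respectively, and lie on the same side of $Y$.

If $Y_a$ met $A_c$, then $aA_c=r_aA_c$ would meet $A_c$. As $c$ is simple, this would force $aA_c=A_c$, which is impossible. So $B_a$ misses $A_c$. Similarly, $B_c$ misses $A_a$. Hence neither half-plane contains the other.

The element $r_ar_c=ac^{-1}$ is hyperbolic, so $Y_a$ and $Y_c$ are disjoint. Since both half-planes miss $Y$, they are disjoint too. Take $U_a^+=B_a\cap S^1$ and $U_a^-=rU_a^+$, and define $U_c^\pm$ in the same way. ∎

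Let $\mathsf L(g)$ and $\mathsf R(g)$ be the numbers of simple left loops and simple right loops of $g$, up to conjugation by powers of $g$. A simple loop is a half, by Lemma 1(d), so these numbers are finite. They are $\Gamma$-invariant.

**Lemma 9.** *If $a$ is a simple left loop of $g$, then $\mathsf L(ga)>\mathsf L(g)$ and $\mathsf R(ga)\le\mathsf R(g)$.*

*Proof.* Put $w=ga$. By Lemma 1(d), $a\prec w\prec g$. Since $awa^{-1}=g^{-1}wg$, we also have $a\prec awa^{-1}\prec g$. Therefore
$$w^-<aw^-<g^-<ag^-<g^+<w^+\qquad\text{in }R_a. \tag{9}$$

**Left loops.** The interval $I=[a^-,ga^-)=[a^-,wa^-)$ is a fundamental domain both for $g$ on $L_g$ and for $w$ on $L_w$. So $\mathsf L(g)$ and $\mathsf L(w)$ count the simple left loops $c$ with $c^-\in I$.

Let $c$ be such a loop of $g$. If $c^+>ga^+$ in $L_g$, then $gag^{-1}\prec c\prec g$. By Lemma 1(b), $gag^{-1}$ would then be a loop of the simple element $c$, which is impossible. So $c^+\le ga^+<w^+$. Hence $c\prec w$, and $c$ is a left loop of $w$ by Lemma 1(b).

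Now let $j\ge1$ be maximal with $a^jg^-<g^+$ in $R_a$. Then $a^{j+1}$ is not a left loop of $g$. It is a left loop of $w$, because (9) gives $a^{j+1}w^-<a^jg^-<w^+$. It is simple, and its repelling point lies in $I$. Thus $\mathsf L(w)>\mathsf L(g)$.

**Right loops.** All inequalities below are in $R_a$, which contains $R_w$ and $R_g$. Let $c$ be a simple right loop of $w$. Then $a\prec w\prec c$, so Lemma 8 applies. We record two consequences.

(P1) *No geodesic from $U_a^-$ to $U_a^+$ crosses its image under $c$.* Indeed, both endpoints of the image lie in the arc $U_c^+$.

(P2) *Let $\xi\in R_a$. If $\xi\le c^+$, then $a^{-1}\xi\in U_a^-$. If $\xi\ge c^-$, then $a\xi\in U_a^+$.* Indeed, $U_a^-$ meets $R_a$ in an initial interval, $U_a^+$ meets it in a final interval, and neither contains $c^\pm$.

*Step 1: $[c^-,c^+]$ misses $K=[g^-,a^{-1}g^+]$.* Otherwise (9) gives $aw^-<c^+$ and $a^{-1}w^+>c^-$. By (P2), $w^-\in U_a^-$ and $w^+\in U_a^+$. This contradicts (P1).

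*Step 2: normalized loops of $w$ are loops of $g$.* Call $c$ *normalized* if $c^-\in[g^-,wg^-)$. Then $\mathsf R(w)$ is the number of normalized simple right loops of $w$.

We have $wK=[wg^-,g^+]$. For normalized $c$, apply Step 1 to $c$ and to $w^{-1}cw$. This gives
$$[c^-,c^+]\subset J:=(a^{-1}g^+,\,wg^-)\subset R_g.$$
So $w\prec g\prec c$. By the mirror image of Lemma 1(b), $c$ is a right loop of $g$.

*Step 3: distinct normalized loops are not conjugate by a power of $g$.* Suppose that $c$ and $g^icg^{-i}$ are both normalized simple right loops of $w$, with $i\ge1$.

The element $b=ga^{-1}$ is a right half of $g$, so $g\prec b$. Hence
$$ag^-=b^{-1}g^-<b^-<b^+<bg^+=ga^{-1}g^+.$$
Put $z=a^{-1}g^+$. Applying $g$ to the outer inequality gives $wg^-<g^2z$. So $J\subset(z,g^2z)$, and $i=1$. Thus $c$ is a loop both of $w$ and of $g^{-1}wg=awa^{-1}$.

Since $aw^-<g^-<c^+$, (P2) gives $w^-\in U_a^-$. Then (P1) forces $w^+\notin U_a^+$. By (9), $a^2w^-<w^+$, so $a^2w^-\notin U_a^+$. Hence $aw^-\in U_a^-$.

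Also $w^+>c^-$, so $aw^+\in U_a^+$ by (P2). By (P1), $c$ is not a loop of $awa^{-1}$, a contradiction.

Steps 2 and 3 give $\mathsf R(w)\le\mathsf R(g)$. ∎

*Proof of Theorem B(2).* Clearly $\nu(O^3)=0$. Let $\alpha=[\gamma^n]$ be nontrivial, with $\gamma$ primitive and filling. If $n\ge2$, then $\nu(\alpha^3)\ne0$ by §6. So assume $n=1$.

Choose a half $a$ of $\gamma$ that minimizes $\lambda(\gamma a)$. By mirror symmetry, we may assume that $a=a_e$ is left. Both factors of the positive term $[\gamma b_e]\otimes[\gamma a_e]$ of (3) are nontrivial, by Lemma 4.

Suppose this term equals a negative term. By Lemma 4, $\gamma a\in\Gamma(\gamma d)$ for some right half $d$. Then $d$ is also a minimizer, so $a$ and $d$ are both simple by Lemma 7. Lemma 9 and its mirror image give
$$\mathsf L(\gamma d)\le\mathsf L(\gamma)<\mathsf L(\gamma a).$$
This contradicts the $\Gamma$-invariance of $\mathsf L$. Hence $\nu(\alpha^3)\ne0$. ∎

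*Proof of Theorem B(3).* Turaev's string $\alpha_{1,q}$ has $q$ parallel arrows crossed by one further arrow. For $q\ge2$ these strings are nontrivial and pairwise distinct [T2].

Splitting the diagram at any arrow leaves two diagrams whose arrows are pairwise unlinked. Both are trivial strings. Apply (3) to a curve realizing this diagram. For $N=1$ and $N=2$, every term has a trivial factor. ∎

## 8. Theorem A implies Cahn's formula

A signed singular string in the sense of [C2] is realized by an ordered pair of loops $(x,y)$ based at the marked crossing. Changing its sign exchanges $x$ and $y$. Define
$$S_p(x,y)=p\sum_{k=0}^{p-1}[(xy)^kx]\otimes[(yx)^{p-1-k}y].$$
This depends only on a regular neighbourhood of the curve, and is invariant under homotopy of the ordered wedge of loops. So it is an invariant of the signed singular string.

Cahn's $\mu(\alpha)$ is the sum of $(x_e^1,x_e^2)-(x_e^2,x_e^1)$ over all crossings $e$, with the *semi-trivial* terms omitted. A semi-trivial term has a representative in which one loop is contractible. For such a term $S_p(x,y)=S_p(y,x)$.

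Therefore (3), applied to any diagram of $\alpha$, gives $\nu(\alpha^p)=S_p(\mu(\alpha))$. Hence
$$t(\nu(\alpha^p))\le p^2\,t(\mu(\alpha)).$$
Letting $p\to\infty$ in Theorem A, we obtain $\tfrac12t(\mu(\alpha))\ge m(\alpha)-n+1$ for every nontrivial $\alpha$.

Cahn's integer $n'$ is the largest power realized, on any oriented surface, by a diagram of $\alpha$ with $m(\alpha)$ crossings. By (S2), $n'\ge n$. Her Proposition 5.1 in [C2] states that $m(\alpha)\ge\frac12t(\mu(\alpha))+n'-1$. Together these inequalities give $n'=n$ and equality in (1).

So Theorem A recovers Cahn's conjectured formula, and shows that her count is determined by Turaev's original operation:
$$t(\mu(\alpha))=\tfrac15\,t(\nu(\alpha^5))-\tfrac14\,t(\nu(\alpha^4)).$$
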